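\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\CCu}{\mathbf{Cu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\one}{\mathbf{1}}

\title[Inductive limits of splitting interval algebras]{A short proof of the classification of inductive limits of splitting interval algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Santiago's theorem that the Cuntz semigroup classifies the $\ast$-homomorphisms between inductive limits of finite direct sums of splitting interval algebras. The only property of the codomain that is used is stable rank one. No earlier classification of $\ast$-homomorphisms is assumed, not even for the interval.
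\end{abstract}
\maketitle

\section{Introduction}
The Cuntz semigroup is a complete invariant for several classes of nonsimple C*-algebras. A. Ciuperca and G. Elliott proved this for AI algebras in \cite{CE}, and with L. Santiago they passed from intervals to trees in \cite{CES}. In \cite{Santiago}, Santiago treated inductive limits of splitting interval algebras (see Definition \ref{splitting}), of which the simple unital ones had been classified by X. Jiang and H. Su in \cite{JS}. His proof computes the Cuntz semigroup of a building block, puts a uniform structure on the morphisms, and brings maps between building blocks into a standard form. It then obtains approximate uniqueness and lifting theorems, using stable relations and a uniqueness theorem from \cite{Su}.

The simplest earlier route that we know is L. Robert's in \cite{Robert}, which covers all one-dimensional NCCW complexes with trivial $\mathrm K_1$-group. It starts from the classification of $\ast$-homomorphisms on $\mathrm C_0(0,1]$, proved in \cite{CE} and again in \cite{RS}. It develops a second functor $\Cu^\sim$, shows that classification by $\Cu^\sim$ survives adding a unit, removing a unit, and stable isomorphism, and reduces each building block to $\mathrm C_0(0,1]$ by a succession of such moves.

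In this paper we prove Santiago's theorem directly, without the machinery of either proof. There are two main points. First, a splitting interval algebra is stably isomorphic to the universal C*-algebra generated by orthogonal projections $e_0,\dots,e_d$, an element $0\le h\le e_0$, and elements $x_i=e_ix_i$ with $x_i^*x_i$ equal to $h$ or to $e_0-h$. No relation ties the $x_i$ to one another. So, once $h$ has been dealt with, each $x_i$ can be constructed, or moved into place, independently of the rest. Second, uniqueness for $h$ follows from a short induction on the norm (Lemma \ref{grid}), which replaces the interlacing construction in the proof of Theorem 1 of \cite{RS}. The Cuntz semigroup of a splitting interval algebra is never computed. The results quoted in the proof are the general facts listed in Subsections \ref{cuntz} and \ref{sr}.

The theorem is the following. Its extension to codomains of stable rank one can also be deduced from \cite{Robert}; what is offered here is the proof.

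\begin{theorem}\label{main}
Let $A$ be stably isomorphic to the inductive limit of a sequence of finite direct sums of splitting interval algebras. Let $B$ be a second algebra of this kind or, more generally, any $\sigma$-unital C*-algebra of stable rank one. Fix strictly positive elements $s_A\in A$ and $s_B\in B$. Then every morphism $\alpha\colon \Cu(A)\to\Cu(B)$ in the category $\CCu$ with $\alpha[s_A]\le[s_B]$ is equal to $\Cu(\phi)$ for some $\ast$-homomorphism $\phi\colon A\to B$, and any two such $\ast$-homomorphisms are approximately unitarily equivalent.
\end{theorem}

The classification of the algebras is a consequence:

\begin{corollary}\label{iso}
Let each of $A$ and $B$ be stably isomorphic to the inductive limit of a sequence of finite direct sums of splitting interval algebras. Then every isomorphism $\alpha\colon\Cu(A)\to\Cu(B)$ with $\alpha[s_A]=[s_B]$ is induced by a $\ast$-isomorphism from $A$ to $B$, which is unique up to approximate unitary equivalence.
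\end{corollary}

Several supporting arguments are borrowed, and they are credited where they occur. The idea of changing a building block within its stable isomorphism class is taken from \cite{Robert}. The use of generators and relations is in the spirit of \cite{Loring} and of the treatment of trees in \cite{CES}.

\section{Preliminary definitions and results}

We write $\K$ for the compact operators on $\ell^2$, and identify $B$ with the upper left corner of $B\otimes\K$. The minimal unitization of $B$ is $\widetilde B$, and approximate unitary equivalence refers to unitaries of $\widetilde B$. We put $|x|=(x^*x)^{1/2}$ and, for positive $b$, $\Her(b)=\overline{bBb}$.

\subsection{The Cuntz semigroup}\label{cuntz}
For positive elements, $a\preccurlyeq b$ means that $a$ is a limit of elements $zbz^*$, and $a\sim b$ means that $a\preccurlyeq b\preccurlyeq a$. The classes $[a]$ of the positive elements of $A\otimes\K$ form the ordered semigroup $\Cu(A)$ under orthogonal addition. Increasing sequences in $\Cu(A)$ have suprema, and these are compatible with addition. One writes $x\ll y$ if every increasing sequence whose supremum dominates $y$ has a term that dominates $x$, and calls $x$ compact if $x\ll x$. A morphism in the category $\CCu$, or simply a morphism, is a map preserving zero, addition, order, suprema of increasing sequences, and $\ll$. We use the following standard facts (see \cite{CEI} and the survey \cite{GP}).

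\begin{itemize}
\item[(C1)] Cuntz comparison in a hereditary subalgebra agrees with that in the ambient algebra. The inclusion of a full corner induces an isomorphism of Cuntz semigroups; in this way we identify $\Cu(A)$, $\Cu(\M_k(A))$, and $\Cu(A\otimes\K)$. Approximately unitarily equivalent $\ast$-homomorphisms induce the same morphism.

\item[(C2)] Let $a,b,c$ be positive and $t\ge0$. If $a\le b+c$, then $[a]\le[b]+[c]$. If $\|a-b\|<\epsilon$, then $(a-t-\epsilon)_+\preccurlyeq(b-t)_+$ (Lemma 1 of \cite{RS}). Also, $(x^*x-t)_+\sim(xx^*-t)_+$ for every $x$.

\item[(C3)] The classes $[(a-\epsilon)_+]$, $\epsilon>0$, satisfy $[(a-\epsilon)_+]\ll[a]$ and have supremum $[a]$. The class of a projection $q$ is compact, and if $[q]\le x$ then $x=[q]+y$ for some $y$ (Lemma 2.1.1 of \cite{Robert}).

\item[(C4)] Two morphisms on $\Cu(\varinjlim A_n)$ that agree on the image of every $\Cu(A_n)$ are equal (Theorem 2 of \cite{CEI}).

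\item[(C5)] The rank identifies $\Cu(\mathrm C[0,1])$ with the lower semicontinuous functions from $[0,1]$ to $\{0,1,\dots,\infty\}$ (Theorem 1 of \cite{Robert-dim}).
\end{itemize}

\subsection{Stable rank one}\label{sr}
A C*-algebra $B$ has stable rank one if the invertible elements are dense in $\widetilde B$. This property passes to finite direct sums, inductive limits, stably isomorphic algebras, and hereditary subalgebras (see \cite{Rieffel}, \cite{BP}). We need two facts about such an algebra, both of which come from results that are also used in \cite{Santiago} and \cite{Robert}.

\begin{itemize}
\item[(S1)] If $a\preccurlyeq b$ in $B$, then there is $x\in B$ with $x^*x=a$ and $xx^*\in\Her(b)$. If $a\sim b$, then $x$ can be chosen with $\Her(xx^*)=\Her(b)$.

\item[(S2)] If $x+z\le y+z'$ in $\Cu(B)$ and $z'\ll z$, then $x\le y$ (Theorem 4.3 of \cite{RW}).
\end{itemize}

Statement (S1) is Theorem 3 of \cite{CEI}: that theorem gives an embedding, respectively an isomorphism, of Hilbert modules $\overline{aB}\to\overline{bB}$, and $x$ is the image of $a^{1/2}$.

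By (S2), compact elements can be cancelled. It follows that they are classes of projections (cf.\ \cite{BC}). Indeed, if $[b]$ is compact then $b\sim(b-\epsilon)_+$ for some $\epsilon>0$. For continuous $f\ge0$ supported in $(0,\epsilon)$ we get $[f(b)]+[b]\le[b]$, so $f(b)=0$, and the spectrum of $b$ misses $(0,\epsilon)$.

The next lemma collects known consequences of the polar decomposition (cf.\ Lemma 2 of \cite{CES} and Proposition 2.3.1 of \cite{Robert}).

\begin{lemma}\label{polar}
Let $B$ have stable rank one.
\begin{itemize}
\item[(i)] For each $x\in\widetilde B$ there are unitaries $u_n\in\widetilde B$ with $u_n|x|\to x$, and hence $u_nx^*xu_n^*\to xx^*$.

\item[(ii)] Two $\ast$-homomorphisms $\phi,\psi\colon A\to B$ are approximately unitarily equivalent if there is a bounded sequence $v_n\in\widetilde B$ with $v_n^*v_n\phi(a)\to\phi(a)$ and $v_n\phi(a)v_n^*\to\psi(a)$ for all $a\in A$.

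\item[(iii)] If $q\in B$ is a projection and $y_n,y\in qB$ satisfy $y_n^*y_n\to y^*y$, then there are unitaries $u_n$ of $qBq$ with $u_ny_n\to y$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Take invertible elements $z_n\to x$ and put $u_n=z_n|z_n|^{-1}$.

(ii) By (i) there are unitaries $u_n$ with $u_n|v_n|-v_n\to0$, that is,
\begin{equation}\label{uv}
(u_n-v_n)-u_n(1+|v_n|)^{-1}(1-v_n^*v_n)\to0.
\end{equation}
Hence $(u_n-v_n)\phi(a)\to0$ for all $a$, and so $u_n\phi(ab^*)u_n^*\to\psi(ab^*)$ for all $a,b\in A$. Such products span $A$.

(iii) Since $|y_n|\to|y|$, part (i) gives unitaries $w_n\in\widetilde B$ with $w_ny_n\to y$. Put $v_n=qw_nq$. Then $v_ny_n\to y$ and $v_n^*y-y_n\to0$, so $(q-v_n^*v_n)y_n\to0$. Choose unitaries $u_n$ satisfying \eqref{uv} in the unital algebra $qBq$. Then $(u_n-v_n)y_n\to0$.
\end{proof}

\subsection{A model for splitting interval algebras}

\begin{definition}\label{splitting}
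Let $\overline p=(p_1,\dots,p_r)$ and $\overline q=(q_1,\dots,q_s)$ be tuples of positive integers, each with sum $m$. The associated splitting interval algebra is
\[
\mathrm S_m[\overline p,\overline q,r,s]=\Big\{f\in\M_m(\mathrm C[0,1]): f(0)\in\bigoplus_{i=1}^r\M_{p_i}(\C),\ f(1)\in\bigoplus_{j=1}^s\M_{q_j}(\C)\Big\}.
\]
\end{definition}

Fix $r,s\ge1$ and put $d=r+s-2$. Define $g_0,\dots,g_d\in\mathrm C[0,1]$ by
\[
g_0(t)=1,\qquad g_i(t)=t\quad(1\le i<r),\qquad g_i(t)=1-t\quad(r\le i\le d),
\]
and let $J_i$ be the closed ideal generated by $g_i$. Indexing matrices by $0,\dots,d$, set
\[
D=D_{r,s}=\{f\in\M_{d+1}(\mathrm C[0,1]): f_{ij}\in J_i\cap J_j\text{ whenever }i\ne j\}.
\]
This is a splitting interval algebra. Its $r$ blocks at $0$ are $\{1\},\dots,\{r-1\}$, and the set of remaining indices. Its $s$ blocks at $1$ are $\{r\},\dots,\{d\}$, and the set of remaining indices. Note that $D_{1,1}=\mathrm C[0,1]$.

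Let $e_{ij}$ be the matrix units, and consider the elements $e_i=e_{ii}$, $h(t)=te_0$, and $x_i=g_i^{1/2}e_{i0}$ of $D$. They satisfy the relations
\begin{equation}\label{relations}
\begin{gathered}
e_0,\dots,e_d\text{ are mutually orthogonal projections},\qquad 0\le h\le e_0,\\
e_ix_i=x_i,\qquad
x_i^*x_i=\begin{cases}h&\text{if }1\le i<r,\\ e_0-h&\text{if }r\le i\le d.\end{cases}
\end{gathered}
\end{equation}
Evaluation at the blocks $\{1\},\dots,\{d\}$ is a $\ast$-homomorphism $\pi\colon D\to\C^d$ sending $e_1,\dots,e_d$ to the standard basis. Its kernel $I$ consists of the $f$ with $f_{ij}\in J_i\cap J_j$ for all $i$ and $j$, and
\begin{equation}\label{decomposition}
D=I\oplus\C e_1\oplus\dots\oplus\C e_d
\end{equation}
as vector spaces. The elements $x_i(fe_0)x_j^*=(g_ig_j)^{1/2}fe_{ij}$, with $f\in\mathrm C[0,1]$ and $0\le i,j\le d$, span a dense subspace of $I$. Therefore $e_0De_0\cong\mathrm C[0,1]$ is a full corner of $I$, and $D$ is generated by $e_0,\dots,e_d,h,x_1,\dots,x_d$.

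\begin{proposition}\label{model}
The algebra $D=D_{r,s}$ has the following properties.
\begin{itemize}
\item[(i)] Elements $P_0,\dots,P_d,a,y_1,\dots,y_d$ of a C*-algebra $B$ that satisfy the relations \eqref{relations} are the images of $e_0,\dots,e_d,h,x_1,\dots,x_d$ under a $\ast$-homomorphism $D\to B$.

\item[(ii)] Every $\mathrm S_m[\overline p,\overline q,r,s]$ is stably isomorphic to $D$.

\item[(iii)] $D$ has stable rank one.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Functions of $a$ are computed in $P_0BP_0$. Put $v_0=P_0$, and for $i\ge1$ let $y_i=v_ig_i(a)^{1/2}$ be the polar decomposition in $B^{**}$. Then $P_iv_i=v_i$, so $v_i^*v_j=0$ for $i\ne j$. Also, $v_i^*v_if(a)=f(a)$ for $f\in J_i$. Using \eqref{decomposition}, define a linear map $\phi\colon D\to B^{**}$ by
\[
\phi(fe_{ij})=v_if(a)v_j^*\quad(f\in J_i\cap J_j),\qquad \phi(e_i)=P_i\quad(i\ge1).
\]
The identities just noted show that $\phi$ is a $\ast$-homomorphism. It has the required values on the generators, and so its range lies in $B$.

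(ii) The stabilization of either algebra consists of the continuous functions $[0,1]\to\K$ that are block diagonal at $0$ and at $1$, with respect to decompositions of $\ell^2$ into $r$ and into $s$ infinite-dimensional summands. At each endpoint choose a unitary carrying the decomposition for one algebra to that for the other. Join the two unitaries by a norm continuous path of unitaries, and conjugate by this path.

(iii) The ideal $I$ is stably isomorphic to its full corner $\mathrm C[0,1]$ (see \cite{Brown}), so it has stable rank one. The elements $f\in D$ with $\pi(f)$ invertible are dense. For such an $f$, the element $c=e_0+\sum_{i\ge1}\pi(f)_ie_i$ is invertible, and $c^{-1}f\in1+I$ is a limit of invertible elements.
\end{proof}

By (ii) and (iii), every algebra that is stably isomorphic to an inductive limit of finite direct sums of splitting interval algebras has stable rank one.

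\section{Uniqueness}

\begin{theorem}\label{uniqueness}
Let $B$ have stable rank one. Two $\ast$-homomorphisms $\phi,\psi\colon D\to B$ with $\Cu(\phi)=\Cu(\psi)$ are approximately unitarily equivalent.
\end{theorem}

The following lemma handles the generator $h$. Letting $\delta\to0$ in it recovers the uniqueness theorem of \cite{CE}. As in \cite{RS}, a positive element is cut into layers, each a unit for the next; here only one layer has to be considered at a time.

\begin{lemma}\label{grid}
Let $B$ have stable rank one, let $a,b\in B$ be positive, and let $\delta,\epsilon>0$. If $(a-k\delta)_+\sim(b-k\delta)_+$ for $k=1,2,\dots$, then $\|uau^*-b\|<\delta+\epsilon$ for some unitary $u\in\widetilde B$.
\end{lemma}
\begin{proof}
By rescaling, assume that $\delta=1$. We argue, for all $B$ at once, by induction on a positive integer $N\ge\max(\|a\|,\|b\|)$. If $N=1$, then $\|a-b\|\le1$.

Let $N>1$. Write $a=a_0+a_1$ and $b=b_0+b_1$, where $a_1=(a-1)_+$ and $b_1=(b-1)_+$. Then $a_0$ and $b_0$ are positive contractions, and
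\begin{equation}\label{units}
a_0a_1=a_1,\qquad b_0b_1=b_1.
\end{equation}
Put $H=\Her(b_1)$. By (S1) there is $x\in B$ such that $x^*x=a_1$ and $c=xx^*$ satisfies $\Her(c)=H$. The elements $c$ and $b_1$ of $H$ have norm at most $N-1$, and for $k\ge1$
\[
(c-k)_+\sim(a_1-k)_+=(a-k-1)_+\sim(b-k-1)_+=(b_1-k)_+.
\]
By the induction hypothesis, applied in $H$, there is a unitary $w\in\widetilde H$ with $\|wcw^*-b_1\|<1+\epsilon$. Replacing $x$ by $wx$, we may assume that $\|c-b_1\|<1+\epsilon$.

By Lemma \ref{polar} (i) there are unitaries $u_n\in\widetilde B$ with $u_na_1u_n^*\to c$. Consider the self-adjoint contractions $z_n=u_na_0u_n^*-b_0$. By \eqref{units} we have $u_na_0u_n^*c\to c$ and $b_0c=c$, so $z_nc\to0$. Since $c-b_1\in\Her(c)$, it follows that $z_n(c-b_1)\to0$. In $\ell^\infty(B)/c_0(B)$, the sequence $(u_nau_n^*-b)$ is therefore the sum of the two orthogonal self-adjoint elements $(z_n)$ and $c-b_1$. Hence
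\[
\limsup_n\|u_nau_n^*-b\|\le\max(1,\|c-b_1\|)<1+\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Put $Q_i=\psi(e_i)$. By (S1) there are $w_i\in B$ with $w_i^*w_i=\phi(e_i)$ and $w_iw_i^*=Q_i$. For all $t\ge0$ we have $(w_0\phi(h)w_0^*-t)_+\sim(\psi(h)-t)_+$. So Lemma \ref{grid}, with $\delta=\epsilon=1/n$, gives unitaries $u_{0,n}$ of $Q_0BQ_0$ such that $v_{0,n}=u_{0,n}w_0$ satisfies
\[
v_{0,n}\phi(h)v_{0,n}^*\to\psi(h).
\]
Fix $i\ge1$ and put $y_n=w_i\phi(x_i)v_{0,n}^*\in Q_iB$. Since $x_i^*x_i$ is $h$ or $e_0-h$,
\[
y_n^*y_n=v_{0,n}\phi(x_i^*x_i)v_{0,n}^*\to\psi(x_i)^*\psi(x_i).
\]
So Lemma \ref{polar} (iii) gives unitaries $u_{i,n}$ of $Q_iBQ_i$ such that $v_{i,n}=u_{i,n}w_i$ satisfies
\[
v_{i,n}\phi(x_i)v_{0,n}^*\to\psi(x_i).
\]
Let $v_n=\sum_{i=0}^dv_{i,n}$. Then $v_n^*v_n=\phi(1)$, so the maps $v_n\phi(\cdot)v_n^*$ are $\ast$-homomorphisms. They converge to $\psi$ on the generators $e_i$, $h$, $x_i$, and hence on $D$. Now apply Lemma \ref{polar} (ii).
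\end{proof}

\section{Lifting}

\begin{theorem}\label{lifting}
Let $B$ be stable and of stable rank one. Every morphism $\alpha\colon\Cu(D)\to\Cu(B)$ is induced by a $\ast$-homomorphism $D\to B$.
\end{theorem}

We first show that a morphism is determined by its values on a few classes. The first half of the proof is the cancellation argument of \cite{CE} (see Proposition 2 of \cite{RS}). The second half adapts the use of complements in Lemma 3.1.2 of \cite{Robert}.

\begin{lemma}\label{determined}
Let $B$ have stable rank one. If two morphisms $\alpha,\beta\colon\Cu(D)\to\Cu(B)$ agree on $[e_0],\dots,[e_d]$ and on $[(h-t)_+]$ for $0\le t<1$, then $\alpha=\beta$.
\end{lemma}
\begin{proof}
By (C1) and (C5), the elements of $\Cu(I)\subseteq\Cu(D)$ may be regarded as lower semicontinuous functions on $[0,1]$. Let $\one_U$ be the characteristic function of $U\cap[0,1]$. By hypothesis, $\alpha$ and $\beta$ agree on $\one_{(t,\infty)}$ for every real $t$. For $t_0<t_1<t_2<t_3$ it follows that
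\[
\alpha(\one_{(t_0,t_1)})+\alpha(\one_{(t_1,\infty)})\le\alpha(\one_{(t_0,\infty)})=\beta(\one_{(t_0,\infty)})\le\beta(\one_{(t_0,t_3)})+\alpha(\one_{(t_2,\infty)}).
\]
Since $\one_{(t_2,\infty)}\ll\one_{(t_1,\infty)}$, (S2) gives $\alpha(\one_{(t_0,t_1)})\le\beta(\one_{(t_0,t_3)})$. Letting $t_1$ increase to $t_3$ and using symmetry, we see that $\alpha$ and $\beta$ agree on $\one_{(t_0,t_3)}$. Every element of $\Cu(I)$ is a countable sum of such functions, so $\alpha$ and $\beta$ agree on $\Cu(I)$.

Now let $b\in D\otimes\K$ be positive, and write $\pi$ also for $\pi\otimes\id_\K$. To prove that $\alpha[b]=\beta[b]$, we may by (C3) replace $b$ by $(b-\epsilon)_+$. Then the coordinates of $\pi(b)$ have finite ranks $k_1,\dots,k_d$. Let $q\in D\otimes\K$ be a projection with $[q]=\sum_{i\ge1}k_i[e_i]$. The coordinates of $\pi(q)$ have the same ranks, so $\pi(q)=\pi(zbz^*)$ for some $z\in D\otimes\K$. We have $q\le zbz^*+|q-zbz^*|$, and the last term lies in $I\otimes\K$. Hence $[q]\le[b]+\sup_NN[e_0]$. By (C3) there are an integer $N$ and $y\in\Cu(D)$ with
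\[
[q]+y=[b]+N[e_0].
\]
Comparing ranks under $\pi$ shows that $y\in\Cu(I)$, so $\alpha$ and $\beta$ agree on the left side. Cancelling the compact element $N\alpha[e_0]=N\beta[e_0]$ gives $\alpha[b]=\beta[b]$.
\end{proof}

Next we construct the image of $h$. As in \cite{CE} and \cite{RS}, it is the limit of a Cauchy sequence of solutions to finite problems.

\begin{lemma}\label{interval}
Let $B$ have stable rank one and let $P\in B$ be a projection. Let $z_t\in\Cu(B)$, $0\le t<1$, satisfy $z_0\le[P]$, $z_{t'}\ll z_t$ for $t<t'$, and $z_t=\sup_{t'>t}z_{t'}$. Then there is $a\in B$ with $0\le a\le P$ and $[(a-t)_+]=z_t$ for $0\le t<1$.
\end{lemma}
\begin{proof}
Let $N=2^n$. We choose positive contractions $c_0,\dots,c_{N-1}\in PBP$ with $[c_k]=z_{k/N}$ and $c_kc_{k+1}=c_{k+1}$. The element $c_0$ is given by (S1), applied in $B\otimes\K$. Given $c_k$, take $\eta>0$ with $z_{(k+1)/N}\le[(c_k-\eta)_+]$, and use (S1) to find a positive contraction $c_{k+1}\in\Her((c_k-\eta)_+)$ of class $z_{(k+1)/N}$. Then replace $c_k$ by $\min(c_k/\eta,1)$. This makes $c_k$ a unit for $c_{k+1}$, and affects neither its class nor the relation $c_{k-1}c_k=c_k$.

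The positive contraction $a_n=\frac1N\sum_kc_k$ satisfies $(a_n-k/N)_+=\frac1N\sum_{j\ge k}c_j\sim c_k$. Thus
\[
[(a_n-k/2^n)_+]=z_{k/2^n}\qquad(0\le k<2^n).
\]
By Lemma \ref{grid} with $\delta=\epsilon=2^{-n}$, we may conjugate $a_2,a_3,\dots$ in turn by unitaries of $PBP$ so that $\|a_{n+1}-a_n\|<2^{1-n}$. Let $a=\lim a_n$. For dyadic $t<t'$ and large $n$, (C2) gives
\[
[(a-t')_+]\le[(a_n-t)_+]=z_t,\qquad z_{t'}=[(a_n-t')_+]\le[(a-t)_+].
\]
By monotonicity, $[(a-t')_+]\le z_t$ and $z_{t'}\le[(a-t)_+]$ for all $t<t'$. Now let $t'$ decrease to $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
The elements $\alpha[e_i]$ are compact and $B$ is stable, so there are mutually orthogonal projections $P_i\in B$ with $[P_i]=\alpha[e_i]$. Lemma \ref{interval} gives $0\le a\le P_0$ with $[(a-t)_+]=\alpha[(h-t)_+]$ for $0\le t<1$. Let $\phi_0\colon e_0De_0\to B$ be the $\ast$-homomorphism sending $e_0$ to $P_0$ and $h$ to $a$. By Lemma \ref{determined} for $D_{1,1}=\mathrm C[0,1]$, it induces the restriction of $\alpha$. Hence, for $i\ge1$,
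\[
[\phi_0(x_i^*x_i)]=\alpha[x_i^*x_i]=\alpha[x_ix_i^*]\le\alpha[e_i]=[P_i].
\]
By (S1) there is $y_i\in P_iB$ with $y_i^*y_i=\phi_0(x_i^*x_i)$. The elements $P_i$, $a$, $y_i$ satisfy \eqref{relations}, so by Proposition \ref{model} (i) they define a $\ast$-homomorphism $\phi\colon D\to B$. By Lemma \ref{determined}, $\Cu(\phi)=\alpha$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Call a separable C*-algebra $A$ \emph{admissible} if Theorems \ref{uniqueness} and \ref{lifting} hold with $A$ in place of $D$. The following permanence properties are essentially those of Proposition 5 of \cite{CES}. We include their proofs.

\begin{proposition}\label{permanence}
Admissibility is preserved as follows.
\begin{itemize}
\item[(i)] If $A_1,\dots,A_L$ are unital and admissible, then $\bigoplus_l\M_{k_l}(A_l)$ is admissible.
\item[(ii)] The inductive limit of a sequence of admissible algebras is admissible.
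\item[(iii)] If $A\otimes\K$ is admissible, then so is $A$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Given $\alpha$, lift its components $\Cu(A_l)\to\Cu(B)$ to $\phi_l\colon A_l\to B$. Since $B$ is stable, its multiplier algebra contains isometries $S_{l,i}$ with orthogonal ranges. The map sending $a\otimes e_{ij}\in\M_{k_l}(A_l)$ to $S_{l,i}\phi_l(a)S_{l,j}^*$ induces $\alpha$.

Suppose that $\Cu(\phi)=\Cu(\psi)$. For each $l$ there are unitaries $u_{l,n}$ with $u_{l,n}\phi(a)u_{l,n}^*\to\psi(a)$ for $a\in A_l\otimes e_{11}$. Put $e^l_{ij}=1_{A_l}\otimes e_{ij}$ and
\[
v_n=\sum_{l,i}\psi(e^l_{i1})\,u_{l,n}\,\phi(e^l_{1i}).
\]
Then $v_n^*v_n\to\phi(1)$ and $v_n\phi(a)v_n^*\to\psi(a)$ for all $a$, so Lemma \ref{polar} (ii) applies.

(ii) Let $A=\varinjlim(A_n,\iota_{n,m})$. Uniqueness holds because each finite subset of $A$ can be approximated from the image of a single $A_n$.

Given $\alpha$, lift $\alpha\circ\Cu(\iota_{n,\infty})$ to $\phi_n\colon A_n\to B$. By uniqueness for $A_n$, the maps $\phi_m\circ\iota_{n,m}$, $m>n$, are approximately unitarily equivalent to $\phi_n$. Choose finite sets $G_n\subset A_n$ with $\iota_{n,n+1}(G_n)\subseteq G_{n+1}$, such that $\bigcup_{m>n}\iota_{n,m}^{-1}(G_m)$ is dense in $A_n$ for each $n$. Conjugating $\phi_2,\phi_3,\dots$ in turn by unitaries, arrange that
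\[
\|\phi_{n+1}(\iota_{n,n+1}(a))-\phi_n(a)\|<2^{-n}\qquad(a\in G_n).
\]
Then $\phi(\iota_{n,\infty}(a))=\lim_m\phi_m(\iota_{n,m}(a))$ defines a $\ast$-homomorphism $\phi\colon A\to B$. Each $\phi\circ\iota_{n,\infty}$ is approximately unitarily equivalent to $\phi_n$, being a pointwise limit of maps that are. By (C1) and (C4), $\Cu(\phi)=\alpha$.

(iii) To lift a morphism, lift it on $A\otimes\K$ and restrict to $A$. Suppose that $\phi,\psi\colon A\to B$ induce the same morphism. Then so do $\phi\otimes\id_\K$ and $\psi\otimes\id_\K$. Hence there are unitaries $u_n$ in the unitization of $B\otimes\K$ with $u_n\phi(a)u_n^*\to\psi(a)$ for $a\in A$. Put $e=1\otimes e_{11}$. Since $u_n\phi(a)-\psi(a)u_n\to0$, we have $(1-e)u_n\phi(a)\to0$. So Lemma \ref{polar} (ii) applies to $v_n=eu_ne\in\widetilde B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the remark after Proposition \ref{model}, $B$ has stable rank one in either case. The algebras $D_{r,s}$ are admissible by Theorems \ref{uniqueness} and \ref{lifting}. By parts (i) and (ii) of Proposition \ref{permanence}, so is every finite direct sum
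\[
\bigoplus_lD_{r_l,s_l}\otimes\K=\varinjlim_k\bigoplus_l\M_k(D_{r_l,s_l}).
\]
By Proposition \ref{model} (ii), $A\otimes\K$ is an inductive limit of such sums. Parts (ii) and (iii) of Proposition \ref{permanence} now show that $A$ is admissible. This proves the uniqueness assertion, and gives a $\ast$-homomorphism $\phi'\colon A\to B\otimes\K$ that induces $\alpha$.

It remains to move the range into $B$. Since $[\phi'(s_A)]\le[s_B]$, (S1) gives $x\in B\otimes\K$ with $x^*x=\phi'(s_A)$ and $xx^*\in\Her(s_B)=B$. Let $x=v|x|$ be the polar decomposition in the bidual. The map $c\mapsto vcv^*$ is an isomorphism from $\Her(x^*x)\supseteq\phi'(A)$ onto $\Her(xx^*)\subseteq B$. It preserves Cuntz classes: for positive $c$, the element $y=vc^{1/2}$ lies in $B\otimes\K$ and satisfies $y^*y=c$ and $yy^*=vcv^*$, and the same holds after tensoring with $\K$. Therefore $\phi=v\phi'(\cdot)v^*$ maps $A$ into $B$, and $\Cu(\phi)=\alpha$.
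\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
By Theorem \ref{main}, $\alpha$ and $\alpha^{-1}$ lift to $\ast$-homomorphisms $\phi$ and $\psi$ whose two composites are approximately unitarily equivalent to the identity maps. For such a pair between separable C*-algebras, Elliott's intertwining argument (Corollary 2.3.4 of \cite{Rordam}) gives a $\ast$-isomorphism approximately unitarily equivalent to $\phi$. This isomorphism induces $\alpha$, and its uniqueness is part of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C*-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{On the geometry of the unit ball of a C*-algebra}, J. Reine Angew. Math. \textbf{469} (1995), 113--147.

\bibitem{BC} N. P. Brown and A. Ciuperca, \emph{Isomorphism of Hilbert modules over stably finite C*-algebras}, J. Funct. Anal. \textbf{257} (2009), 332--339; arXiv:0811.0958.

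\bibitem{CE} A. Ciuperca and G. A. Elliott, \emph{A remark on invariants for C*-algebras of stable rank one}, Int. Math. Res. Not. (2008); arXiv:0707.2220.

\bibitem{CES} A. Ciuperca, G. A. Elliott, and L. Santiago, \emph{On inductive limits of type I C*-algebras with one-dimensional spectrum}, Int. Math. Res. Not. (2011), 2577--2615; arXiv:1004.0262.

\bibitem{CEI} K. T. Coward, G. A. Elliott, and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193; arXiv:0705.0341.

\bibitem{GP} E. Gardella and F. Perera, \emph{The modern theory of Cuntz semigroups of C*-algebras}, EMS Surv. Math. Sci.; arXiv:2212.02290.

\bibitem{JS} X. Jiang and H. Su, \emph{A classification of simple limits of splitting interval algebras}, J. Funct. Anal. \textbf{151} (1997), 50--76.

\bibitem{Loring} T. A. Loring, \emph{Lifting solutions to perturbing problems in C*-algebras}, Fields Institute Monographs, vol. 8, Amer. Math. Soc., 1997.

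\bibitem{Rieffel} M. A. Rieffel, \emph{Dimension and stable rank in the K-theory of C*-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{Robert} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836; arXiv:1007.1964.

\bibitem{Robert-dim} L. Robert, \emph{The Cuntz semigroup of some spaces of dimension at most two}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013), 22--32.

\bibitem{RS} L. Robert and L. Santiago, \emph{Classification of C*-homomorphisms from $C_0(0,1]$ to a C*-algebra}, J. Funct. Anal. \textbf{258} (2010), 869--892; arXiv:0905.0680.

\bibitem{Rordam} M. R\o rdam, \emph{Classification of nuclear, simple C*-algebras}, Encyclopaedia Math. Sci., vol. 126, Springer, 2002, 1--145.

\bibitem{RW} M. R\o rdam and W. Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010), 129--155.

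\bibitem{Santiago} L. Santiago, \emph{A classification of inductive limits of splitting interval algebras}, arXiv:1011.6559.

\bibitem{Su} H. Su, \emph{On the classification of C*-algebras of real rank zero: inductive limits of matrix algebras over non-Hausdorff graphs}, Mem. Amer. Math. Soc. \textbf{114} (1995), no. 547.

\end{thebibliography}

\end{document}
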